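\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{anglemma}{Angle Lemma}
\newtheorem*{distlemma}{Distance Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\vc}[1]{\overrightarrow{#1}}
\newcommand{\ord}[1]{\mathit{#1}}

\title{A Short Proof of the Bound on Geometric Permutations of Unit Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ha, Cheong, Goaoc, and Yang proved that $n$ congruent balls with
  disjoint interiors in~$\R^d$ have at most three geometric
  permutations, and at most two when $n \ge 7$. We give a much shorter,
  self-contained proof, based on the parallelogram law and the triangle
  inequality. It yields the bound of two already for $n \ge 6$. One
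  additional lemma covers $n=5$, so that only the case of four balls
  remains open.
\end{abstract}

\section{Introduction}

A family $\F$ of closed balls in~$\R^d$ is \emph{non-overlapping} if the
balls have pairwise disjoint interiors. A \emph{line transversal}
to~$\F$ is a line that meets all the balls; as in~\cite{HCGY}, we
exclude lines that are tangent to two balls at their point of contact.
Walking along an oriented transversal, we encounter the balls in some
order, which we record as a string such as $\ord{ABCD}$. Such an order,
identified with its reverse, is a \emph{geometric permutation} of~$\F$.

Geometric permutations were introduced, for disjoint convex sets, by
Katchalski et al.~\cite{KLZ}. Their maximum number is $2n-2$ for
$n \ge 4$ convex sets in the plane~\cite{ES}, and $\Theta(n^{d-1})$ for
$n$ balls of arbitrary radii in~$\R^d$~\cite{SMS}. For \emph{unit balls}
it is bounded independently of $n$ and~$d$. Smorodinsky et
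al.~\cite{SMS} obtained the bound two for large families in the plane,
and Katchalski et al.~\cite{KSZ} and Huang et al.~\cite{HXC} the bound
four for large families in any dimension. Cheong et al.~\cite{CGN}
lowered this to three for all~$n$ and to two for $n \ge 9$. Finally, Ha
et al.~\cite{HCGY} simplified that proof and extended the bound of two
to $n \ge 7$. Theirs is the strongest result, and the simplest proof,
that we are aware of.

\bigskip

In this paper we give a simpler proof of the theorem of Ha et al., in a
slightly stronger form:

\begin{theorem}
  \label{the:main}
  A family of $n$ non-overlapping unit balls in $\R^d$ has at most three
  geometric permutations. If $n \ge 6$, it has at most two.
\end{theorem}

\noindent
We write $x$ for the center of a ball~$X$, $\vc{xy}$ for the vector
$y-x$, and $\vec\ell$ for the unit direction vector of an oriented
line~$\ell$. The proof uses two known lemmas, both of which we prove
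from scratch. The first is due to Cheong et al.~\cite[Lemma~7]{CGN}, and
the second is the main tool of Ha et al.~\cite{HCGY}.

\begin{anglemma}
  If an oriented transversal $\ell$ meets three non-overlapping unit
  balls in the order $\ord{ABC}$, then
  $\angle(\vec\ell,\vc{ac}) < \pi/4$.
\end{anglemma}

\begin{distlemma}
  If a transversal meets four non-overlapping unit balls in the order
  $\ord{ABCD}$, then each of $|ab|$, $|bc|$, $|cd|$ is less than~$|ad|$.
\end{distlemma}

Most of the work in the proof of Ha et al.\ goes into the distance
lemma. They reduce to three dimensions, shrink the balls until the
transversal can no longer move, and distinguish cases according to which
balls hold it in place. The shrinking is justified by an analytic
convexity argument adapted from Holmsen et al.~\cite{HKL}. In
Section~\ref{sec:distance} we instead attach to each center a vector
that makes the non-overlapping condition amenable to the triangle
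inequality. Both lemmas then follow in a few lines, in any dimension.
The alternating sum that we use is a vector form of a trigonometric
inequality that Ha et al.~\cite[Section~3]{HCGY} apply to a line tangent
to four balls in~$\R^3$. The new point is that our vectors make tangency
unnecessary.

The deduction of Theorem~\ref{the:main} from the two lemmas, in
Section~\ref{sec:three}, is also more direct. We sort the centers along
their diameter, and observe that every transversal follows this order up
to swaps of neighbors. Swaps of neighbors, and the comparison of
transversals with a fixed long direction, are familiar from the work on
large families~\cite{SMS,KSZ,CGN}; the distance lemma makes them
available from $n=4$ on. This replaces the reduction to four balls and
the graph of incompatible permutations in~\cite{HCGY}. The two lemmas on
packing points in cylinders that are used there give way to the
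observation that one angle cannot be both acute and obtuse.

\bigskip

Sections~\ref{sec:three} and~\ref{sec:distance} contain the whole proof
of Theorem~\ref{the:main}. Section~\ref{sec:five} is a supplement, in
which we extend the bound of two to five balls. To our knowledge, the
cases $n=5$ and $n=6$ were open.

\section{Counting geometric permutations}
\label{sec:three}

Let $\ell$ be an oriented transversal. The point of~$\ell$ closest to a
center~$x$ is the midpoint of the chord $X \cap \ell$. Two balls cannot
have the same such point, since $\ell$ would then be tangent to both at
their point of contact. Hence $X$ precedes~$Y$ on~$\ell$ if and only if
$\vec\ell \cdot \vc{xy} > 0$.

We start by showing that all transversals stay close to one order.

\begin{lemma}
  \label{lem:swaps}
  Let $\F$ be a family of $n \ge 4$ non-overlapping unit balls. We can
  number the balls and orient the transversals so that the order of
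  each transversal arises from $X_1X_2 \dots X_n$ by swapping some
  disjoint pairs~$X_iX_{i+1}$.
\end{lemma}

\begin{proof}
  Choose $P, Q \in \F$ with $|pq|$ maximal. Number the balls so that
  $\vc{pq} \cdot x_1 \le \dots \le \vc{pq} \cdot x_n$, and orient each
  transversal~$\ell$ so that $P$ precedes~$Q$. The balls $P$ and~$Q$ are
  not consecutive on~$\ell$, as otherwise the distance lemma, applied to
  them and any two other balls, would produce a larger distance. So
  $\angle(\vec\ell,\vc{pq}) < \pi/4$ by the angle lemma.

  If $X_i$ precedes $X_j$ on~$\ell$ with another ball in between, then
  also $\angle(\vec\ell,\vc{x_ix_j}) < \pi/4$. It follows that
  $\vc{pq} \cdot \vc{x_ix_j} > 0$, and so $i<j$. Thus only balls that
  are consecutive on~$\ell$ can be out of order. Two such pairs cannot
  share a ball, since the outer two of the three balls would then be out
  of order as well. Swapping these pairs back therefore gives
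  $X_1X_2 \dots X_n$.
\end{proof}

This gives the bound of three, and also tells us how it can be attained.

\begin{theorem}
  \label{the:three}
  A family of $n$ non-overlapping unit balls in $\R^d$ has at most three
  geometric permutations. If there are three and $n \ge 4$, then they
  can be written as
  \[
    U\,\ord{BCD}\,V, \qquad U\,\ord{CBD}\,V, \qquad U\,\ord{CDB}\,V,
  \]
  where $B$, $C$, $D$ are balls and $U$, $V$ are possibly empty strings
  of balls.
\end{theorem}

\begin{proof}
  Three objects have only three orders up to reversal, so we assume
  $n \ge 4$ and apply Lemma~\ref{lem:swaps}. Two transversals
  \emph{disagree at~$i$} if exactly one of them swaps~$X_iX_{i+1}$. Call
  $i$ \emph{variable} if some two transversals disagree at~$i$.

  Suppose that $i$ and $j \ge i+2$ are both variable. Then some two
  transversals disagree at both indices. Indeed, take two that disagree
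  at~$i$. If they agree at~$j$, then a third one disagrees with both of
  them at~$j$, and necessarily with one of them at~$i$. Now restrict the
  orders to $X_i, X_{i+1}, X_j, X_{j+1}$. On every transversal, the
  first of these four balls is $X_i$ or~$X_{i+1}$, and the last is $X_j$
  or~$X_{j+1}$. The outer pair of each of our two transversals is
  therefore the inner pair of the other. By the distance lemma, each of
  these two pairs is farther apart than the other, which is absurd.

  So all variable indices lie in a set $\{i,i+1\}$. No transversal swaps
  both $X_iX_{i+1}$ and $X_{i+1}X_{i+2}$, which leaves at most three
  orders. If all three occur, they have the stated form with
  $(C,B,D) = (X_i,X_{i+1},X_{i+2})$.
\end{proof}

It remains to see that $U$ and $V$ are short. A similar comparison of
angles appears, for a different purpose, in~\cite[proof of
Theorem~13]{HCGY}.

\begin{lemma}
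  \label{lem:prefix}
  Five non-overlapping unit balls cannot have transversals with both
  orders $\ord{AEBCD}$ and $\ord{AECDB}$.
\end{lemma}

\begin{proof}
  By the angle lemma, $\vc{ab}$ and $\vc{bd}$ both make an angle less
  than $\pi/4$ with the first transversal. Hence
  $\vc{ab} \cdot \vc{bd} > 0$, and
  $|ad|^2 > |ab|^2 + |bd|^2 \ge |ab|^2 + 4$. The second
  transversal~$\ell$ meets $A$, $D$, $B$ in this order, so
  $0 < \vec\ell \cdot \vc{ad} < \vec\ell \cdot \vc{ab} \le |ab|$. The
  component of $\vc{ad}$ orthogonal to~$\ell$ has length at most two,
  and we get $|ad|^2 < |ab|^2 + 4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  The first claim is part of Theorem~\ref{the:three}. Suppose that
  $n \ge 4$ balls have three geometric permutations, written as in that
  theorem. By Lemma~\ref{lem:prefix}, $U$ contains at most one ball.
  Reversing the three orders and exchanging the names $C$ and~$D$
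  preserves their form, with the reverse of~$V$ in place of~$U$. So $V$
  also contains at most one ball, and $n \le 5$.
\end{proof}

\section{Proofs of the angle lemma and the distance lemma}
\label{sec:distance}

Let $\ell$ be an oriented transversal to $n$ non-overlapping unit balls.
With the origin on~$\ell$, write each center as
$x = t_x \vec\ell + u_x$, where $u_x \perp \vec\ell$ and $|u_x| \le 1$.
Assign to each center its own standard basis vector~$f_x$ of~$\R^n$, and
set
\[
  w_x = \Big(u_x,\; \sqrt{2-2|u_x|^2}\, f_x\Big) \in \R^d \times \R^n .
\]
For distinct centers $x$ and~$y$, the parallelogram law gives
\[
  |w_x+w_y|^2 = |u_x+u_y|^2 + 4 - 2|u_x|^2 - 2|u_y|^2
  = 4 - |u_x-u_y|^2 ,
\]
and therefore
\begin{equation}
  \label{eq:identity}
  |xy|^2 - 4 = (t_y-t_x)^2 - |w_x+w_y|^2 .
\end{equation}
As the balls do not overlap, the left-hand side is non-negative. Thus
\begin{equation}
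  \label{eq:pair}
  |w_x+w_y| \le t_y - t_x \qquad \text{whenever $X$ precedes $Y$.}
\end{equation}

\begin{proof}[Proof of the angle lemma]
  Since $|u_a-u_c| \le |w_a-w_c|$, it is enough to show that
  \begin{equation}
    \label{eq:strict}
    |w_a-w_c| < t_c-t_a .
  \end{equation}
  By~\eqref{eq:pair} we have
  \[
    |w_a-w_c| \le |w_a+w_b| + |w_b+w_c| \le (t_b-t_a) + (t_c-t_b).
  \]
  Suppose that equality holds throughout. Then $w_a+w_b$ and $w_b+w_c$
  are non-zero, and $-w_b$ lies strictly between $w_a$ and~$w_c$, that
  is, $-w_b = \lambda w_a + (1-\lambda) w_c$ with $0<\lambda<1$. The
  $f_b$-coordinate of this equation shows that $|u_b|=1$. So $-u_b$ is
  an extreme point of the unit ball, and
  $-u_b = \lambda u_a + (1-\lambda) u_c$ forces $u_a=-u_b$. But then
  $w_a+w_b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the distance lemma]
  Set
  \begin{align*}
    \delta_1 &= t_b-t_a, & \delta_2 &= t_c-t_b, & \delta_3 &= t_d-t_c,\\
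    z_1 &= w_a+w_b, & z_2 &= -(w_b+w_c), & z_3 &= w_c+w_d .
  \end{align*}
  Then $z_1+z_2+z_3 = w_a+w_d$, and \eqref{eq:identity} yields
  \[
    |ad|^2 - 4 = (\delta_1+\delta_2+\delta_3)^2 - |z_1+z_2+z_3|^2
    = \sum_{i,j=1}^{3} \big(\delta_i\delta_j - z_i \cdot z_j\big).
  \]
  All nine terms are non-negative, because $|z_i| \le \delta_i$
  by~\eqref{eq:pair}. By~\eqref{eq:identity}, the terms with $i=j$ are
  $|ab|^2-4$, $|bc|^2-4$, and $|cd|^2-4$. Finally, the term
  $\delta_1\delta_2 - z_1 \cdot z_2$ is positive. Otherwise $z_1$
  and~$z_2$ would have the same direction and lengths $\delta_1$
  and~$\delta_2$, so that $|w_a-w_c| = |z_1+z_2| = \delta_1+\delta_2$,
  contrary to~\eqref{eq:strict}. The sum thus exceeds each term
  with~$i=j$.
\end{proof}

\noindent
The proof of Theorem~\ref{the:main} is now complete.

\section{Five unit balls and two lines}
\label{sec:five}

For five balls, the proof of Theorem~\ref{the:main} leaves a single
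possibility: each of $U$ and~$V$ is one ball. We rule it out by locating
$b$ relative to the place where the two transversals pass each other.

\begin{lemma}
  \label{lem:five}
  Five non-overlapping unit balls cannot have transversals with both
  orders $\ord{ABCDE}$ and $\ord{ACDBE}$.
\end{lemma}

\begin{proof}
  Suppose that $\ell$ and $\ell'$ induce these two orders. Let $v$
  and~$v'$ be their unit direction vectors, and let
  $\theta = \angle(v,v')$. By the angle lemma, both vectors make an
  angle less than $\pi/4$ with~$\vc{ae}$, so $\theta < \pi/2$. Since
  $\angle(v,\vc{bd}) < \pi/4$ and $\angle(v',\vc{bd}) > \pi/2$, we also
  have $\theta > \pi/4$. With $\kappa = \cos\theta$ and
  $\sigma = \sin\theta$, this means that
  $0 < \kappa < 1/\sqrt2 < \sigma < 1$.

  The unit vectors $m = (v'-\kappa v)/\sigma$ and
  $m' = (v-\kappa v')/\sigma$ are orthogonal to $\ell$ and~$\ell'$,
  respectively, and satisfy
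  \[
    \sigma v = m' + \kappa m, \qquad \sigma v' = m + \kappa m' .
  \]
  They are linearly independent, so we can place the origin such that
  $p_x = m \cdot x$ vanishes for $x \in \ell$ and $q_x = m' \cdot x$
  vanishes for $x \in \ell'$. For a center~$x$ we then have
  $p_x = m \cdot u_x$, where $u_x$ is the offset of~$x$ from~$\ell$ as
  in Section~\ref{sec:distance}. Hence $|p_x| \le 1$, and
  \eqref{eq:pair} gives $p_d+p_e \le |u_d+u_e| \le v \cdot \vc{de}$. In
  the same way, $|q_x| \le 1$ and $q_d+q_e \le v' \cdot \vc{de}$.
  Multiplied by~$\sigma$ and rearranged, these two inequalities for $D$
  and~$E$ read
  \begin{align*}
    q_d + (\sigma+\kappa)\,p_d &\le q_e - (\sigma-\kappa)\,p_e,\\
    p_d + (\sigma+\kappa)\,q_d &\le p_e - (\sigma-\kappa)\,q_e .
  \end{align*}
  We add $\sigma-\kappa$ times the first to the second and divide
  by~$2\sigma$, to obtain
  \begin{equation}
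    \label{eq:d}
    q_d + \sigma p_d \le \kappa p_e \le \kappa .
  \end{equation}

  Next, let $L = v \cdot \vc{bd}$. The angle lemma gives
  $|m \cdot \vc{bd}| < L$ and $L > |bd|/\sqrt2 \ge \sqrt2$. Since
  $m' + \sigma m = \sigma v + (\sigma-\kappa) m$, we have
  \begin{equation}
    \label{eq:bd}
    (q_d + \sigma p_d) - (q_b + \sigma p_b)
    = \sigma L + (\sigma-\kappa)\, m \cdot \vc{bd}
    > \kappa L > \sqrt2\,\kappa .
  \end{equation}
  Inequalities \eqref{eq:d} and~\eqref{eq:bd}, together with
  $q_b \ge -1$, yield
  \[
    \sigma(p_b+q_b) = (q_b + \sigma p_b) - (1-\sigma)\,q_b
    < -(\sqrt2-1)\,\kappa + (1-\sigma) < 0,
  \]
  where the last step holds because
  $(1-\sigma)/\kappa = \kappa/(1+\sigma) < \sqrt2-1$. So $p_b+q_b<0$.

  Now reverse both lines and exchange their roles. The orders become
  $\ord{EBDCA}$ and $\ord{EDCBA}$, which are the orders of the lemma
  once we exchange the names $A$ and~$E$, and the names $C$ and~$D$. The
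  ball~$B$ and the origin keep their roles, while $(m,m')$ becomes
  $(-m',-m)$. The same argument therefore gives $-q_b-p_b<0$, a
  contradiction.
\end{proof}

\begin{theorem}
  \label{the:five}
  A family of $n \ge 5$ non-overlapping unit balls in $\R^d$ has at most
  two geometric permutations.
\end{theorem}

\begin{proof}
  Suppose that there are three, written as in Theorem~\ref{the:three}.
  We saw in the proof of Theorem~\ref{the:main} that $U$ and~$V$ contain
  at most one ball each. As $n \ge 5$, they contain exactly one each,
  which contradicts Lemma~\ref{lem:five}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{the:five} is sharp for all $n \ge 5$ and $d \ge 2$, by a
standard example (compare~\cite[Fig.~1(b)]{HCGY}). In a coordinate
plane, place two centers at $(0,\pm1)$ and the others at
$(2,0), (4,0), \dots$. For small $\varepsilon>0$, the lines through the
origin with slopes $\pm\varepsilon$ induce different geometric
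permutations.

\medskip

We do not settle whether four non-overlapping unit balls can have three
geometric permutations. By Theorem~\ref{the:three}, these would be
$\ord{ABCD}$, $\ord{ACBD}$, and $\ord{ACDB}$ for a suitable naming of
the balls. Ha et al.~\cite[Conjecture~1]{HCGY} conjecture that the first
and the last of these never occur together. Lemmas~\ref{lem:prefix}
and~\ref{lem:five} confirm this when a fifth ball precedes the four
balls on both lines, or follows them on both lines.

\end{document}
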